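\documentclass[a4paper,reqno,11pt,oneside]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exas}[thm]{Examples}

\newcommand{\cA}{\mathcal A}\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\bbC}{\mathbb C}\newcommand{\bbP}{\mathbb P}
\newcommand{\bbR}{\mathbb R}\newcommand{\bbZ}{\mathbb Z}
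\newcommand{\frS}{\mathfrak S}
\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\NS}{NS}\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\Nm}{Nm}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}\newcommand{\coev}{\mathrm{coev}}

\title[Traceless tensors and derived autoequivalences]{Traceless tensors and derived autoequivalences of Kummer moduli spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be the Albanese fibre, of dimension $2n\geq4$, of a smooth projective moduli space of stable objects on an abelian surface $A$. We show that the traceless tensors of type $(a,b)$ in the universal family define a $\bbP^{n-a-b}$-functor from $A^{[a]}\times A^{[b]}$ to $K$, with cotwist $[-2]$, precisely when $2(a+b)\leq n$. On the generalised Kummer variety this gives about $n^2/16$ pairwise non-conjugate derived autoequivalences.
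\end{abstract}

\maketitle

\section*{Introduction}

Write $\cD(X)$ for the bounded derived category of a smooth complex projective variety $X$. When $X$ is hyperk\"ahler, $\Aut(\cD(X))$ is expected to be much larger than the subgroup coming from automorphisms, line bundles and shifts. The main way of producing elements which are invisible in cohomology is to twist along a $\bbP$-object \cite{HT} or, more generally, a $\bbP$-functor \cite{Add}.

Addington \cite{Add} showed that the universal ideal sheaf on the Hilbert scheme of a K3 surface defines a $\bbP$-functor. For the generalised Kummer variety $K_n\subset A^{[n+1]}$ of an abelian surface, Meachan \cite[Theorem 4.1]{Mea} showed that it defines a $\bbP^{n-1}$-functor $\cD(A)\to\cD(K_n)$ when $n\geq2$. He conjectured the same for the universal sheaf on the Albanese fibre of any smooth projective moduli space of sheaves on $A$ \cite[\S7]{Mea}. Krug and Meachan \cite{KM2} later found a relative version of his functor, and Krug \cite{Kr2} constructed a sequence of $\bbP$-functors to $\cD(K_n)$ which lift the Nakajima operators. Other moduli spaces on K3 surfaces were studied by Addington, Donovan and Meachan \cite{ADM} and by Markman and Mehrotra \cite{MM}.

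We show here that Meachan's functor is one member of a two-parameter family of $\bbP$-functors. The family exists on every moduli space, and we find the exact range of the parameters.

\subsection*{Summary of main results}
Let $v$ be a primitive Mukai vector on $A$ with $v^2=2n+2\geq6$. Let $M$ be the moduli space of stable sheaves, or Bridgeland stable objects, of class $v$ for a generic stability condition. Let $K$ be a fibre of its Albanese map and $\cU$ the universal family on $A\times K$, which is twisted by a Brauer class $\alpha$ on $K$. For $a,b\geq0$, contracting indices in all possible ways gives a complex on $A^a\times A^b\times K$,
\[\cV_{a,b}=\Big[(\cU^\vee)^{\boxtimes a}\boxtimes\cU^{\boxtimes b}\to\bigoplus\cO_\Delta\boxtimes(\cU^\vee)^{\boxtimes(a-1)}\boxtimes\cU^{\boxtimes(b-1)}\to\cdots\Big],\]
which is a derived version of the space of traceless tensors. Through the McKay correspondence it induces a functor
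\[F_{a,b}:\cD(A^{[a]}\times A^{[b]})\to\cD(K,\alpha^{b-a}).\]

\begin{thm*}[\ref{main}]
$F_{a,b}$ is a $\bbP$-functor with cotwist $[-2]$ if and only if $2(a+b)\leq n$. In that case it is a $\bbP^{n-a-b}$-functor, and it defines an autoequivalence $P_{a,b}$ of $\cD(K,\alpha^{b-a})$.
\end{thm*}

The case $(a,b)=(0,1)$ is Meachan's theorem when $K=K_n$, and his conjecture in general. The further twists are new already on $K_n$.

\begin{thm*}[\ref{conj}]
Suppose that $\alpha$ is trivial. Then the twists $P_{a,b}$ with $a\leq b$ are pairwise non-conjugate in $\Aut(\cD(K))$. Those with $a\geq1$ are not conjugate to a Huybrechts--Thomas twist nor, on $K_n$, to the twist of Meachan's functor or of any of Krug's Nakajima $\bbP$-functors.
\end{thm*}

We first reduce the mixed tensors to the pure tensor powers. We then treat the pure powers on two special moduli spaces, one for each implication, and transport the answer to all others by varying a flat metric on the underlying real torus.

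Several ideas are borrowed. The splitting in Lemma \ref{split} extends an argument of \cite{MM}, which is also where twistor deformations were brought to bear on this kind of problem. Section \ref{torsion} extends the method of \cite{ADM} from one point to several, using projective bundles of the kind studied in \cite{AB}. Lemma \ref{model} is a variant of a reduction from \cite{MYY,BM}. Box powers of universal families have been used as kernels for moduli of bundles on curves, see \cite{LM}, and by Krug \cite{Kr3} to obtain fully faithful functors in the opposite direction.

\section{$\bbP$-functors}

All functors are derived and of Fourier--Mukai type, and morphisms between them are morphisms of kernels. We only consider $\bbP$-functors with cotwist $[-2]$.

\begin{dfn}\label{pdef}
A functor $F$ with left and right adjoints $L$ and $R$ is a \emph{$\bbP^k$-functor} if
\begin{itemize}
\item[(i)] $RF\simeq\bigoplus_{i=0}^k\id[-2i]$;
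\item[(ii)] multiplication by the summand $\id[-2]$ in the monad $RF$ induces a map $\bigoplus_{i=0}^{k-1}\id[-2i-2]\to\bigoplus_{i=1}^k\id[-2i]$ which is upper triangular with identities on the diagonal;
\item[(iii)] $R\simeq L[-2k]$.
\end{itemize}
\end{dfn}

\begin{thm}[\cite{Add,AL}]\label{twist}
Let $F$ be a $\bbP^k$-functor with $k\geq1$, and let $f$ be the restriction of $\epsilon FR-FR\epsilon:FRFR\to FR$ to the summand $FR[-2]$. Then
\[P_F:=\cone\big(\cone(FR[-2]\xrightarrow{f}FR)\to\id\big)\]
is a well defined autoequivalence. It satisfies $P_FF\simeq F[-2k]$ and fixes the objects of $\ker R$.
\end{thm}

\section{Traceless Tensors}

Throughout, $N:=n+1\geq3$ and $v^2=2N$. By a stability condition we mean one of Bridgeland's $\sigma_\zeta$, where $\zeta=\beta+i\omega\in\NS(A)_\bbC$ and $\omega$ is ample \cite[\S15]{Bri}. It is generic if it lies in an open chamber for $v$. Gieseker moduli spaces for generic polarisations occur in the large volume limit.

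We use the following results of Yoshioka \cite[Theorems 0.1, 0.2 and \S4]{Yo1}; see \cite{MYY,Yo2} for stable objects. The space $M$ is smooth, projective and connected. Its Albanese map is given by the determinants of an object and of its Fourier transform, and $A\times\widehat A$ permutes the fibres transitively. A fibre $K$ is irreducible holomorphic symplectic of dimension $2n$, and Mukai's map $\theta_v:v^\perp\to H^2(K,\bbZ)$ is a Hodge isometry. In particular,
\[H^*(K,\cO_K)=\bbC[t]/(t^{n+1}),\qquad\deg t=2.\]

Put $p:=a+b$, $k:=n-p$ and $G:=\frS_a\times\frS_b$. Use coordinates $x_1,\dots,x_a,y_1,\dots,y_b$ on $A^p$, and write $\cU_x$ for the pullback of $\cU$ along a coordinate $x$. Represent $\cU$ by a bounded complex of twisted vector bundles. Restriction to the diagonal followed by the trace is then a chain map
\[\ev:\cU_x^\vee\otimes\cU_y\to\cO_{x=y}.\]
A \emph{matching} $\mu$ is a set of disjoint pairs $(x_i,y_j)$. On $A^p\times K$ put
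\[\cV_\mu:=\bigotimes_{(x_i,y_j)\in\mu}\cO_{x_i=y_j}\otimes\bigotimes_{x_i\text{ unmatched}}\cU_{x_i}^\vee\otimes\bigotimes_{y_j\text{ unmatched}}\cU_{y_j}.\]

\begin{dfn}
Let $\cV_{a,b}$ be the $G$-equivariant total complex with $\bigoplus_{|\mu|=l}\cV_\mu\otimes\det\bbC^\mu$ in column $l$ and horizontal differential $\sum_e\ev_e\otimes(e\wedge-)$, where $e$ runs over the pairs which can be added to $\mu$. Define
\[F_{a,b}:\cD^G(A^p)\to\cD(K,\alpha^{b-a}),\qquad\cE\mapsto\pi_{K*}(\cE\otimes\cV_{a,b})^G.\]
\end{dfn}

The source is equivalent to $\cD(A^{[a]}\times A^{[b]})$ by \cite{BKR,Hai}. Its identity functor has kernel $\bigoplus_{\tau\in G}\cO_{\Gamma_\tau}$, where $\Gamma_\tau$ is the graph of $\tau$. The two Serre functors are $[2p]$ and $[2n]$, so
\begin{equation}\label{LR}L\simeq R[2k].\end{equation}

\begin{exas}
The functor $F_{0,0}$ is the $\bbP^n$-object $\cO_K$, and $F_{0,1}$ has kernel $\cU$. The kernel of $F_{1,1}$ is $\cone(\ev)[-1]$.
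\end{exas}

\begin{lem}\label{FM}
If $\Phi:\cD(A)\to\cD(A')$ is an equivalence, then the functors $F_{a,b}$ built from $\cU$ and from $\Phi\cU$ differ by an equivalence of their sources.
\end{lem}

\begin{proof}
Put $\Phi^\dagger(\cE):=\Phi(\cE^\vee)^\vee$. The equivalence $\Phi^\dagger\boxtimes\Phi$ preserves $\cO_{x=y}$ and takes $\cU_x^\vee\otimes\cU_y$ to the corresponding object for $\Phi\cU$. Since $\Hom(\cU_x^\vee\otimes\cU_y,\cO_{x=y})=\Hom(\cU,\cU)=\bbC$, it preserves $\ev$ up to a non-zero scalar. Now $\cV_{a,b}$ is the totalisation of a diagram made from $\ev$ by external tensor products over $K$. Fourier--Mukai functors lift to dg enhancements, where they commute with both operations. So $(\Phi^\dagger)^{\boxtimes a}\boxtimes\Phi^{\boxtimes b}$ identifies the two kernels equivariantly.
\end{proof}

Suppose that $p\leq n$ and write $F=F_{a,b}$. The class $t$ acts on every object of the target. Composing the unit with its powers gives
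\[\phi_{a,b}=(\phi_i)_i:\bigoplus_{i=0}^k\id[-2i]\to RF,\qquad\phi_i:=Rt^iF\circ\eta.\]

\begin{lem}\label{split}
The map $\phi_{a,b}$ is split injective.
\end{lem}

\begin{proof}
Let $\psi_j$ be the composition $RF\xrightarrow{t^{k-j}}RF[2k-2j]\simeq LF[-2j]\to\id[-2j]$. The kernel of $\id$ is a simple equivariant sheaf. Hence $\psi_j\phi_i=0$ for $i<j$, and $\psi_i\phi_i$ is a scalar $\lambda$ independent of $i$. It suffices to show that $\lambda\neq0$.

Let $\cE$ be the structure sheaf of the orbit of a point of $A^p$ with distinct coordinates, and let $\vartheta$ generate $\Ext^{2p}(\cE,\cE)$. The map $\Ext^{2k}(F\cE,F\cE)\to\Hom(\cE,\cE)$ given by the unit and counit is Serre dual to the map induced by $F$ on $\Ext^{2p}$. So, up to a non-zero constant,
\[\lambda=\int_Kt^k\tr(F\vartheta).\]
The object $F\cE$ is a tensor product of $p$ fibres of $\cU$ or $\cU^\vee$ over points of $A$. The class $F\vartheta$ is the tensor product of $p$ classes of degree two, each the product of two Kodaira--Spencer classes in the directions of $A$. The trace of each is a non-zero multiple of the component of $\ch_2$ of a quasi-universal family in $H^0(\Omega^2_A)\otimes H^2(\cO_K)$. That component gives the restriction of $\theta_v$ to $H^{0,2}(A)$, so it is non-zero. As the trace is multiplicative, $\tr(F\vartheta)$ is a non-zero multiple of $t^p$, and $t^{k+p}=t^n\neq0$.
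\end{proof}

Call $(a,b)$ \emph{good} if $p\leq n$ and $\phi_{a,b}$ is an isomorphism. By Lemma \ref{split}, this holds as soon as the two kernels have isomorphic cohomology sheaves, or derived fibres of equal total dimension at every point. By Lemma \ref{FM}, it is unaffected by equivalences of $\cD(A)$, and hence by the choice of Albanese fibre.

\begin{cor}\label{good}
$F_{a,b}$ is a $\bbP$-functor if and only if $(a,b)$ is good. It is then a $\bbP^k$-functor.
\end{cor}

\begin{proof}
If $(a,b)$ is good, then (i) is clear, (ii) holds because the monad product of $\phi_1$ and $\phi_i$ is $\phi_{i+1}$ for $i<k$, and (iii) is \eqref{LR}. Conversely, if $F_{a,b}$ is a $\bbP^l$-functor, then $l=k$ by (iii) and \eqref{LR}. Now (i) and Lemma \ref{split} show that $(a,b)$ is good.
\end{proof}

\section{Reduction to Tensor Powers}

Let $\pi$ denote any projection which forgets $K$, and put
\[\cA_q:=\pi_*(\cU^\vee_{x_1}\otimes\cdots\otimes\cU^\vee_{x_q}\otimes\cU_{y_1}\otimes\cdots\otimes\cU_{y_q})\in\cD(A^q\times A^q).\]
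The monad of $F_{0,q}$ has kernel $\cA_q[2q]$. Dualising $\ev$ gives $\coev:\cO_{x=y}[-2]\to\cU_x^\vee\otimes\cU_y$. For a bijection $\tau$ between the $x_i$ and the $y_j$, the product of $q$ such maps induces $\eta_\tau:\cO_{\Gamma_\tau}[-2q]\to\cA_q$, and these are the components of the unit. So if $(0,q)$ is good, then
\begin{equation}\label{Aq}
\cH^*(\cA_q)=\bigoplus_\tau\cO_{\Gamma_\tau}\otimes\bbC[t]/(t^{n-q+1})\cdot\eta_\tau.
\end{equation}

The composition $\ev\circ\coev$ lies in $\Ext^2_{A\times A\times K}(\cO_{x=y},\cO_{x=y})=HH^2(A)\oplus\bbC t$. Its first component acts as zero on the cohomology sheaves of direct images under $\pi$. Its second component is non-zero. Indeed, the counit $LF_{0,1}\to\id$ is $\ev$ followed by integration over $K$, so otherwise the scalar $\lambda$ of Lemma \ref{split} would vanish for $F_{0,1}$. We rescale $t$ so that this component is $t$.

\begin{prop}\label{mixed}
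Let $p=a+b\leq n$, and suppose that $(0,q)$ is good for all $q<p$. If $(0,p)$ is good, then so is $(a,b)$. The converse holds if $\cU$ is a twisted vector bundle.
\end{prop}

\begin{proof}
Use primed coordinates on a second copy of $A^p$. Up to the shift $[2p]$, the kernel of $RF$ is $\cA:=\pi_*(\cV_{a,b}(x,y)\otimes\cV_{a,b}(x',y')^\vee)$. The filtration by columns gives a spectral sequence converging to $\cH^*(\cA)$. Its first page has, in column $|\mu|-|\mu'|$, the cohomology sheaves of
\[\pi_*(\cV_\mu\otimes\cV_{\mu'}^\vee)\simeq\cO_\Delta^{\boxtimes|\mu|}\boxtimes(\cO_\Delta[-2])^{\boxtimes|\mu'|}\boxtimes\cA_{p-|\mu|-|\mu'|}.\]

Suppose first that $(0,p)$ is good, so that \eqref{Aq} describes every term. The coordinates $x_i,y'_j$ carry $\cU^\vee$, and the coordinates $y_j,x'_i$ carry $\cU$. For a bijection $\tau$ between these two sets, let $\nu$ be its set of pairs of the form $(x_i,y_j)$, and $\nu'$ its set of pairs of the form $(x'_i,y'_j)$. Counting the pairs $(x_i,x'_j)$ gives $a-|\nu|=a-|\nu'|$, so $|\nu|=|\nu'|$. There are no non-zero sheaf maps between different $\cO_{\Gamma_\tau}$. Hence the first page is the direct sum of the complexes $\cO_{\Gamma_\tau}\otimes C_\tau$, where
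\[C_\tau=\bigoplus_{\mu\subset\nu,\ \mu'\subset\nu'}\bbC[t]/(t^{k+1+|\mu|+|\mu'|}).\]
The differential carries the usual alternating signs and has two kinds of component. Enlarging $\mu$ applies $\ev$ to a factor $\coev$, so it is multiplication by $t$. Shrinking $\mu'$ inserts a factor $\coev$, so it is the quotient map.

Write $C_\tau=C''/C'$, where
\[C''=\bigoplus_{\mu,\mu'}\bbC[t],\qquad C'=\bigoplus_{\mu,\mu'}t^{k+1+|\mu|+|\mu'|}\bbC[t],\]
and the components of the differential are again $\pm t$ and $\pm1$. Both are total complexes of cubes. In $C''$ the maps which shrink $\mu'$ are isomorphisms, and in $C'$ the maps which enlarge $\mu$ are isomorphisms. So if $\nu$, and hence $\nu'$, is non-empty, then $C''$, $C'$ and $C_\tau$ are acyclic. The remaining $\tau$ are the elements of $G$. The second page is therefore concentrated in column zero, and
\begin{equation}\label{E2}\cH^*(\cA[2p])\simeq\bigoplus_{\tau\in G}\cO_{\Gamma_\tau}\otimes\bbC[t]/(t^{k+1}).\end{equation}
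Thus $(a,b)$ is good.

Now let $\cU$ be a bundle, and assume nothing about $(0,p)$. Only the term $\mu=\mu'=\emptyset$ can change. Since $\cH^{2n+2}(\cA_p)=0$, the classes $t^{k+1}\eta_\tau$ still vanish there. By Lemma \ref{split}, the complex considered above is then a subcomplex of the first page, with quotient $\cH^*(\cone\phi_{0,p})$ in column zero. So $\cH^*(\cA[2p])$ is an extension of $\cH^*(\cone\phi_{0,p})$ by the right hand side of \eqref{E2}. If $(a,b)$ is good, comparing Hilbert polynomials gives $\cone\phi_{0,p}=0$.
\end{proof}

\begin{lem}\label{mono}
Let $\cU$ be a twisted vector bundle. If $(a,b)$ is good, then so are $(a-1,b)$ and $(a,b-1)$, whenever they are defined.
\end{lem}

\begin{proof}
We treat $F:=F_{a,b-1}$; the other case is the same. Let $\cE,\cE'$ be induced from the skyscraper sheaves of two points $w,w'\in A^{p-1}$, and choose $z\in A$ different from all their coordinates. The sheaves induced from $(w,z)$ and $(w',z)$ have Ext groups $\Ext^*(\cE,\cE')\otimes\Ext^*(\cO_z,\cO_z)$, and $F_{a,b}$ sends them to $F\cE\otimes\cU_z$ and $F\cE'\otimes\cU_z$. So $\Ext^*(F\cE\otimes\cU_z,F\cE'\otimes\cU_z)$ is spanned by classes $t^iF(u)\otimes F_{0,1}(u')$ with $i\leq k$.

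The trace over $\cU_z$ maps this space onto $\Ext^*(F\cE,F\cE')$, since $\cU_z$ has non-zero rank. Moreover $\tr F_{0,1}(u')\in\bbC\oplus\bbC t$. Hence $\Ext^*(F\cE,F\cE')$ is spanned by the classes $t^iF(u)$ with $i\leq k+1$. This says that the split injection $\phi_{a,b-1}$ is surjective on every derived fibre.
\end{proof}

\section{Moduli Spaces of Torsion Sheaves}\label{torsion}

Suppose that $\NS(A)=\bbZ H$ with $H$ ample, and let $\cL$ be any line bundle of class $H$. Bauer and Szemberg \cite{BS} prove that
\begin{equation}\label{BS}
H^1(A,\cI_Z\otimes\cL)=0\quad\text{for every finite subscheme $Z$ of length less than }H^2/4.
\end{equation}

\begin{prop}\label{base}
If $\NS(A)=\bbZ H$, $v=(0,H,r)$ and $2p\leq n$, then $(0,p)$ is good.
\end{prop}

\begin{proof}
We may assume that $p\geq1$. We have $H^2=2N$. All curves in $|\cL|\simeq\bbP^n$ are integral, and the general one is smooth. Let $J\subset M$ be the locus of sheaves with determinant $\cL$. It is smooth of dimension $2n+2$, and is a relative compactified Jacobian over $|\cL|$. The variety $K$ is a fibre of the smooth map $\mathfrak a:J\to A$ given by the determinant of the Fourier transform. Let $J'\subset M(0,H,-N-p)$ be the compactified Jacobian of degree $-p$.

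(\textbf 1) \emph{A projective bundle in $J'$.} Put $T:=A^{[p]}\times\widehat A$ and
\[Y:=\{(Z,\xi,C)\in T\times|\cL|:Z\subset C\}.\]
By \eqref{BS}, the projection $\varpi:Y\to T$ is a $\bbP^k$-bundle. We claim that
\[j:Y\to J',\qquad(Z,\xi,C)\mapsto\cI_{Z/C}\otimes\xi\]
is a closed embedding. By \eqref{BS} and Serre duality, $\Ext^1(\cI_Z\otimes\xi,\cL^{-1}\otimes\xi')=0$. So an isomorphism $\cI_{Z/C}\otimes\xi\simeq\cI_{Z'/C}\otimes\xi'$ lifts to a non-zero map $\cI_Z\otimes\xi\to\cI_{Z'}\otimes\xi'$, which must be an isomorphism. The vanishing holds fibrewise, so the same lifting works for families over an affine base. As $T$ is the moduli space of the sheaves $\cI_Z\otimes\xi$, the proper map $j$ is a monomorphism, and the claim follows.

The codimension of $Y$ is $(2n+2)-(2p+2+k)=k$. The tangent space of $J'$ at $E$ is the kernel of $\tr:\Ext^1(E,E)\to H^1(\cO_A)$. This is the orthogonal of $H^1(\cO_A)\cdot\id_E$ for Mukai's symplectic form, so the kernel of the form on $J'$ is tangent to the $\widehat A$-orbits. Like every holomorphic $2$-form on $Y$, its restriction to $Y$ is pulled back from $T$. The form thus gives a fibrewise injective map $T_\varpi\to\cN_{Y/J'}^\vee$ between bundles of rank $k$. Hence $\cN_{Y/J'}\simeq\Omega_\varpi$.

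(\textbf 2) \emph{Arinkin's sheaf.} Write $\delta:=\det R\Gamma$. There is a twisted sheaf $\overline\cP$ on $J'\times_{|\cL|}J$, flat over $J'$ with maximal Cohen--Macaulay fibres, which induces an equivalence of twisted derived categories. Where $E'$ or $E$ is invertible on $C$, it is the line bundle
\[\overline\cP_{(E',E)}=\delta(E'\otimes_CE)^{-1}\delta(E')\,\delta(E)\,\delta(\cO_C)^{-1}.\]
This is \cite[Theorems A and C]{Ari} for families of integral planar curves. The passage to arbitrary degrees is \cite[Proposition 2.1]{ADM}, whose proof is local on the base and does not use the ambient surface.

Let $A^{[p]}\xleftarrow{q}I^pA\xrightarrow{\rho}A^p$ be the isospectral Hilbert scheme. Following \cite[\S4]{Ari}, consider on $A^{[p]}\times J$ the object
\[\cQ:=(q_*\rho^*\cU^{\boxtimes p}\otimes\mathrm{sgn})^{\frS_p}\otimes\det(\cO^{[p]})^{-1}.\]
Its restriction to $A^{[p]}\times K$ is the kernel of $F_{0,p}$ composed with a McKay equivalence. Since $\cU$ has a two-term locally free resolution and $q$ is finite and flat \cite{Hai}, $\cQ$ is a complex of bundles in degrees $[-p,0]$. It is exact unless $Z$ is set-theoretically contained in $C$. For fixed $C$, such $Z$ form a set of dimension $p$. So $\cQ$ is a Cohen--Macaulay sheaf of codimension $p$.

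Let $J^\circ\subset J$ be the locus of invertible sheaves; its complement has codimension at least two. Over $J^\circ$, the sheaf $E$ is the cokernel of a local equation $f$ of $C$ near $Z$. The anti-invariant part of $q_*\cO$ is $\det\cO^{[p]}$, and that of $q_*(\cO/(f(x_1),\dots,f(x_p)))$ is its quotient by $f\wedge\bigwedge^{p-1}\cO^{[p]}$. Changing the trivialisation of $E$ by a unit multiplies by the norm of that unit. So over $J^\circ$, the sheaf $\cQ$ is the line bundle $\Nm_Z(E)$ on the subscheme $\{Z\subset C\}$. On the other hand, on $Y\times_{|\cL|}J^\circ$ we have
\[\overline\cP_{(\cI_{Z/C}\otimes\xi,E)}=\Nm_Z(E)\cdot\big(\delta(E\otimes\xi)^{-1}\delta(E)\big)\cdot\big(\delta(\xi|_C)\delta(\cO_C)^{-1}\big).\]
The last factor is pulled back from $Y$. By the definition of $\mathfrak a$, with a suitable sign, the middle factor is the pullback $\mathfrak a^*\cP_A$ of the Poincar\'e bundle, up to a line bundle from $\widehat A$. Cohen--Macaulay sheaves are determined away from codimension two in their support. Hence $(j\times\id)^*\overline\cP$ and $\cQ\otimes\mathfrak a^*\cP_A$ agree up to a line bundle from $Y$.

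(\textbf 3) \emph{The monad.} By (\textbf 2), the functor $\cD(T)\to\cD(J,\alpha^p)$ with kernel $\cQ\otimes\mathfrak a^*\cP_A$ is the composition of $\varpi^*$, a line bundle twist, $j_*$ and an equivalence. Here the family $\cI_{Z/C}\otimes\xi$ trivialises the Brauer class of $J'$ along $Y$. The kernel of $j^!j_*$ has cohomology sheaf $\Delta_*\bigwedge^i\cN_{Y/J'}$ in degree $i$, and $\varpi_*\Omega^i_\varpi\simeq\cO_T[-i]$. So by (\textbf 1) the monad of our functor is an iterated extension of $\id,\id[-2],\dots,\id[-2k]$.

This property survives composition with the Fourier transform in the factor $\widehat A$. The monad then has kernel $(\id\times\mathfrak a)_*(\cQ^\vee\boxtimes_J\cQ)[2p]$, placed on $A^{[p]}\times A^{[p]}\times A\subset(A^{[p]}\times A)^2$. The cohomology sheaves of this object are therefore $\cO_{\Delta\times A}$ in degrees $0,2,\dots,2k$. They are flat over $A$. Base change to a point of $A$ shows that the monad of $F_{0,p}$ is also an iterated extension of $\id,\dots,\id[-2k]$, and Lemma \ref{split} finishes the proof.
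\end{proof}

\section{Generalised Kummer Varieties}

Outside the range $2p\leq n$ there is a numerical obstruction, which is easiest to see on $K_n$.

\begin{prop}\label{bad}
If $K=K_n$, $\cU$ is the universal ideal sheaf and $n/2<p\leq n$, then $(0,p)$ is not good.
\end{prop}

\begin{proof}
Put $F:=F_{0,p}$ and $m:=N-p$, so that $1\leq m\leq p$. Choose an ample line bundle $\cL$ with $d:=\chi(\cL)\geq m$, and put $h_i:=\dim S^i\bbC^d$. If $(0,p)$ were good, we would have $\chi(F\cO,F\cL^{\boxtimes p})=mh_p$.

The object $F\cL^{\boxtimes p}$ is the $p$th symmetric power of $F_{0,1}\cL$, whose class is $d-[\cL^{[N]}]$. In the Grothendieck group of $K_n$ this gives
\[[F\cL^{\boxtimes p}]=\sum_{l=0}^p(-1)^lh_{p-l}[{\textstyle\bigwedge^l}\cL^{[N]}],\qquad[F\cO]=(-1)^p[{\textstyle\bigwedge^p}\cO^{[N]}].\]
By \cite[Theorem 1.1]{Kr1}, the equivalence $(q_*\rho^*-)^{\frS_N}:\cD^{\frS_N}(A^N)\to\cD(A^{[N]})$ sends $W^l(\cL):=\bigwedge^l(\bigoplus_i\mathrm{pr}_i^*\cL)$ to $\bigwedge^l\cL^{[N]}$. It is linear over $A$ with respect to the summation map $\Sigma$. Hence $\chi_{K_n}(\bigwedge^p\cO^{[N]},\bigwedge^l\cL^{[N]})$ is the rank of $\Sigma_*(W^p(\cO)^\vee\otimes W^l(\cL))^{\frS_N}$, which is the Euler characteristic of its Fourier transform.

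The summands of $W^p(\cO)^\vee\otimes W^l(\cL)$ are indexed by subsets $I,I'\subset\{1,\dots,N\}$ of sizes $p$ and $l$. Their orbits are indexed by $e=|I\setminus I'|$ and $i=|I'\setminus I|$, with $e-i=p-l$. The Fourier transform turns convolution into tensor product, so
\[\chi(F\cO,F\cL^{\boxtimes p})=\sum_{\substack{0\leq i\leq e\leq p\\ i\leq m}}(-1)^{e-i}h_{e-i}\,\chi\big(S^{p-e}\widehat\cL\otimes{\textstyle\bigwedge^i}\widehat\cL\otimes{\textstyle\bigwedge^e}\widehat\cO\otimes S^{m-i}\widehat\cO\big).\]
Here $\widehat\cL$ has rank $d$, and $\ch\widehat\cO$ is the point class, on which the $e$th Adams operation is multiplication by $e^2$. Newton's formulae give $\ch S^e\widehat\cO=e[\mathrm{pt}]$ and $\ch\bigwedge^e\widehat\cO=(-1)^{e-1}e[\mathrm{pt}]$ for $e>0$. Only the terms with $e=0$ or $i=m$ survive, and
\[\chi(F\cO,F\cL^{\boxtimes p})=mh_p+(-1)^{m-1}\binom dm\sum_{e=m}^pe\,h_{p-e}h_{e-m}.\]
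The last sum is non-empty and has positive terms.
\end{proof}

\section{Instantons}

\begin{dfn}
We call $M$ an \emph{instanton space of rank $r$} if the following hold.
\begin{itemize}
\item[(i)] $v=(r,c,s)$ with $r>N$, and no prime divides both $r$ and $c$.
\item[(ii)] For some real ample class $\omega$, the points of $M$ are exactly the $\mu_\omega$-semistable vector bundles of class $v$, and all of them are $\mu_\omega$-stable.
\end{itemize}
\end{dfn}

For such a space and $x,y\in A^p$, put $\cW_{x,y}:=\bigotimes_i\cU_{x_i}^\vee\otimes\bigotimes_i\cU_{y_i}$. This is an untwisted vector bundle. Comparing derived fibres in Lemma \ref{split}, we see that for $p\leq n$ the pair $(0,p)$ is good if and only if
\begin{equation}\label{count}
\dim H^*(K,\cW_{x,y})=4^p(n-p+1)\cdot\#\{\tau\in\frS_p:\tau x=y\}\quad\text{for all }x,y.
\end{equation}
The right hand side does not involve the complex structure of $A$.

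\begin{prop}\label{inv}
Whether $(0,p)$ is good for an instanton space depends only on $r$, $n$ and $p$.
\end{prop}

\begin{proof}
We use the standard theory of instanton moduli spaces; see \cite[Chapters 4--6]{DK}, and \cite[\S2]{Kro} for arbitrary rank.

(\textbf 1) \emph{Topology.} Let $X$ be the oriented real torus underlying $A$, and let $E$ be the smooth Hermitian bundle with Chern character $v$. In a suitable oriented basis of $H^1(X,\bbZ)$ we have $c=d_1e_1e_2+d_2e_3e_4$, with $d_1\mid d_2$ and $d_1$ prime to $r$. Tensoring $E$ with a smooth line bundle adds $re_3e_4$ to $c$ and makes it primitive. In a new basis, $c=e_1e_2+d\,e_3e_4$, and $d\equiv N\pmod r$ because $c^2-2rs=2N$. Tensoring again gives $d=N$ and $s=0$. So, up to such twists and oriented linear isomorphisms, $(X,E)$ depends only on $r$ and $N$. Neither operation affects the constructions below.

(\textbf 2) \emph{The moduli spaces.} Let $\cG$ be the space of translation invariant metrics of volume one on $X$. The map $g\mapsto\Lambda^+_g$ identifies it with the connected manifold of positive $3$-planes in $H^2(X,\bbR)$. Fix a unitary connection on $\det E$; the choice is immaterial. An \emph{instanton} is a unitary connection on $E$ which induces it and whose trace-free curvature is anti-self-dual. Let $\cM_g$ be the space of instantons modulo gauge transformations of determinant one.

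The energy of an instanton is a fixed positive multiple of $c^2-2rs=2N$. Bubbling would lower this number by at least $2r>2N$, which is impossible. By Uhlenbeck's theorem, $\bigsqcup_g\cM_g\to\cG$ is proper. In particular, the set $\cG^\circ$ of metrics without reducible instantons is open.

A proper parallel summand $E_1$ of an instanton gives an anti-self-dual integral class $rc_1(E_1)-\mathrm{rk}(E_1)c$. It is non-zero by (i), and its norm is bounded in terms of the energy. So $\cG\setminus\cG^\circ$ lies in a locally finite union of submanifolds of codimension three, and $\cG^\circ$ is connected. The bundle of self-dual forms has a parallel frame, so irreducible instantons are unobstructed. Thus the $\cM_g$ form a smooth proper family over $\cG^\circ$. For $x,y\in X^p$, the gauge group modulo its centre acts on $\bigotimes E_{x_i}^\vee\otimes\bigotimes E_{y_i}$, and this defines a vector bundle $\cW_{x,y}$ on $\cM_g$.

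The flat K\"ahler metric $g_0$ on $A$ with class proportional to $\omega$ lies in $\cG^\circ$ by (ii). Donaldson's theorem identifies $\cM_{g_0}$ with a fibre of the determinant map on $M$, compatibly with the bundles $\cW_{x,y}$. This fibre is connected, and its Albanese fibres are Albanese fibres of $M$. In particular, $\cM_g$ is connected for every $g\in\cG^\circ$.

Now let $g\in\cG^\circ$, and let $I$ be one of the sphere of constant complex structures compatible with $g$ and the orientation. Then $I$ makes $\cM_g$ a K\"ahler manifold and $\cW_{x,y}$ a holomorphic bundle. Let $\mathsf S(g,I)$ be the statement that \eqref{count} holds on every Albanese fibre of $\cM_g$. By (\textbf 1), it suffices to show that its truth is independent of $(g,I)$.

(\textbf 3) \emph{Changing $I$.} The space $\cM_g$ is a hyperk\"ahler quotient. The $L^2$-orthogonal complements of the gauge orbits define a unitary connection on $\cW_{x,y}$, which induces its holomorphic structure for each $I$. The curvature of the principal connection on horizontal vectors $\gamma,\gamma'$ is a constant multiple of
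\[(d_\nabla^*d_\nabla)^{-1}\sum_i[\gamma(u_i),\gamma'(u_i)],\]
where $(u_i)$ is an orthonormal frame \cite[\S5.2]{DK}. This is invariant under every $I$, so $\cW_{x,y}$ is hyperholomorphic; compare \cite{GN}.

The Albanese map of $\cM_g$ is defined by the harmonic $1$-forms, which are parallel. So its fibres do not depend on $I$, and they are hyperk\"ahler submanifolds. By \cite[Corollary 8.1]{Ver}, the dimensions of the cohomology groups of a hyperholomorphic bundle on a compact hyperk\"ahler manifold are independent of $I$. Hence so is $\mathsf S(g,I)$, and we write $\mathsf S(g)$.

(\textbf 4) \emph{Changing $g$.} Fix $I$. Consider the simple $\bar\partial$-operators on $E$ which induce the given operator on $\det E$ and have scalar square. Let $\cS_I$ be their moduli space modulo complex gauge transformations of determinant one. This possibly non-Hausdorff complex space carries holomorphic bundles $\cW_{x,y}$, and neither it nor they involve a metric.

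If $g\in\cG^\circ$ is K\"ahler for $I$, then $\nabla\mapsto\nabla^{0,1}$ embeds $\cM_g$ as an open subset of $\cS_I$. Moreover, solvability of the trace-free Hermite--Einstein equation is open in the pair $(g,\bar\partial)$, by the implicit function theorem. See \cite[Chapter VII]{Kob}; the arguments only use the induced operator on trace-free endomorphisms, which is integrable. Since $\cM_g$ is compact, $\cM_g\subset\cM_{g'}$ for all nearby $I$-K\"ahler metrics $g'$. Since $\cM_{g'}$ is Hausdorff and connected, the two are equal. So $\mathsf S$ is constant along any path of $I$-K\"ahler metrics in $\cG^\circ$.

(\textbf 5) \emph{Conclusion.} An oriented positive $2$-plane in $H^2(X,\bbR)$ is the period of a complex structure $I$, and $g$ is K\"ahler for $I$ exactly when $\Lambda^+_g$ contains it. Any metric near $g\in\cG^\circ$ can be reached inside $\cG^\circ$ by moving three basis vectors of $\Lambda_g^+$ one at a time. Each move fixes a positive $2$-plane, so it preserves $\mathsf S$ by (\textbf 4). Hence $\mathsf S$ is locally constant, and therefore constant, on $\cG^\circ$.
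\end{proof}

\section{Moduli Spaces of Stable Objects}

It remains to show that every moduli space is an instanton space, and that our two special cases occur in every rank.

\begin{lem}\label{model}
There are an abelian surface $A'$ and an equivalence $\cD(A)\simeq\cD(A')$ which identifies $M$ with an instanton space.
\end{lem}

\begin{proof}
Let $U$ be the open chamber defining $M$, and let $Z_\zeta=\langle e^\zeta,-\rangle$ be the central charge. Fix $\zeta_0\in U$ and a primitive ample class $H$ with $H^2=2d$. By the Hodge index theorem, both roots of the polynomial
\[x\mapsto Z_{\zeta_0}(e^{xH})=-\tfrac12(\zeta_0-xH)^2\]
lie in the upper half plane. Its argument therefore changes by $2\pi$ along $\bbR$, so $Z_{\zeta_0}(e^{x_0H})/Z_{\zeta_0}(v)$ is real for some $x_0\in\bbR$. The function $\zeta\mapsto Z_\zeta(e^{x_0H})/Z_\zeta(v)$ is holomorphic, and non-constant because $v^2\neq0$. So its imaginary part takes both signs near $\zeta_0$, and this persists for $x$ near $x_0$. We obtain an interval of $x$ for each of which $Z_\zeta(e^{xH})/Z_\zeta(v)$ is real at some $\zeta\in U$. The polynomial $\langle v,e^{xH}\rangle$ is non-zero, since $v^2>0$. Shrinking the interval, we may assume that it is bounded away from zero.

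Take a large prime $q$ and an integer $l$ prime to $q$ with $l/q$ in the interval, and put
\[w:=q^2e^{lH/q}=(q^2,qlH,l^2d).\]
Then $r:=|\langle v,w\rangle|>N$. Since $w$ is isotropic, $v$ and $w$ can be proportional modulo a prime $\ell$ only if $\ell\mid N$. For each such $\ell$, this happens for at most one residue of $l$. As $q$ is large, we can choose $l$ so that $v$ and $w$ are independent modulo every prime.

The rank and Euler characteristic of $w$ are coprime. So the stable bundles of class $w$ have a fine moduli space, which is an abelian surface $A'$, and there is an equivalence $\Phi:\cD(A)\to\cD(A')$ sending $w$ to the class of a point \cite{Muk,Br0}. After a shift, $\Phi(v)=(r,c,s)$, and no prime divides both $r$ and $c$.

Choose $\zeta\in U$ with $Z_\zeta(w)/Z_\zeta(v)$ real. Up to the action of $\widetilde{\mathrm{GL}}{}_2^+(\bbR)$, the equivalence $\Phi$ takes $\sigma_\zeta$ to some $\sigma_{\beta'+i\omega'}$; see \cite[\S15]{Bri} and \cite[Theorem 2.5]{YY}. After an even shift, our objects have phase one. The stable objects of phase one are the skyscraper sheaves and the shifts $E[1]$ of the $\mu_{\omega'}$-stable vector bundles of slope $\beta'\omega'$; see \cite[Lemma 10.1]{Bri} and \cite[Proposition 2.2]{Huy}. Conversely, the shift of any $\mu_{\omega'}$-semistable bundle of class $\Phi(v)$ is semistable of phase one, and so belongs to $\Phi(M)$.
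\end{proof}

\begin{lem}\label{special}
Let $r>N$ and $\NS(A)=\bbZ H$. Suppose that either $v=(0,H,r)$ and $H^2=2N$, or $v=(1,H,r)$ and $H^2=2(N+r)$. Then the Fourier transform identifies the Gieseker moduli space $M$ with an instanton space of rank $r$ on $\widehat A$.
\end{lem}

\begin{proof}
Compare \cite[\S3]{Yo1}. For $E\in M$ and $\xi\in\widehat A$, the sheaf $E\otimes\xi$ has no higher cohomology. In the first case this is because $\chi(E)=r>N=\chi(\omega_C)$ on the integral curve $C$ supporting $E$. In the second case it follows from \eqref{BS}. So $\widehat E$ is a vector bundle of rank $r$, and $-c_1(\widehat E)$ is the ample generator of $\NS(\widehat A)$.

If $\widehat E$ were not $\mu$-stable, it would contain a $\mu$-stable sheaf $E'$ of non-negative slope. Then $H^2(E'\otimes\xi)$ vanishes for all but at most one $\xi\in\mathrm{Pic}^0(\widehat A)$. So the inverse transform of $E'$ lies in degrees $\leq0$, with $\cH^0$ of finite length. It has no non-zero map to the pure sheaf $E$, which is a contradiction.

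The transform thus embeds $M$ as an open and closed subset of the moduli space on $\widehat A$, which is connected. Finally, $\mu$-semistability and $\mu$-stability agree for this first Chern class.
\end{proof}

We can now assemble the pieces.

\begin{thm}\label{main}
Let $v$ be a primitive Mukai vector on an abelian surface $A$ with $v^2=2n+2\geq6$, and let $K$ be an Albanese fibre of the moduli space of stable objects of class $v$ for a generic stability condition. Then
\[F_{a,b}:\cD(A^{[a]}\times A^{[b]})\to\cD(K,\alpha^{b-a})\]
is a $\bbP$-functor with cotwist $[-2]$ if and only if $2(a+b)\leq n$. In that case it is a $\bbP^{n-a-b}$-functor, and $P_{a,b}:=P_{F_{a,b}}$ is an autoequivalence of $\cD(K,\alpha^{b-a})$.
\end{thm}

\begin{proof}
By Lemmas \ref{model} and \ref{FM}, we may assume that $M$ is an instanton space, say of rank $r$. There are abelian surfaces of Picard rank one in every degree. So by Proposition \ref{inv}, $(0,p)$ is good for $M$ if and only if it is good for either of the spaces in Lemma \ref{special}. The first is covered by Proposition \ref{base}. The Albanese fibre of the second is a generalised Kummer variety, and its universal sheaf is the ideal sheaf twisted by a line bundle from the surface, so it is covered by Proposition \ref{bad}. Therefore $(0,p)$ is good if and only if $2p\leq n$.

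If $2(a+b)\leq n$, Proposition \ref{mixed} now shows that $(a,b)$ is good. Conversely, let $(a,b)$ be good. By Lemma \ref{mono} there is a good pair with sum $q$ for every $q\leq a+b$. The second part of Proposition \ref{mixed} shows inductively that $(0,q)$ is good for all these $q$, so $2(a+b)\leq n$. Now apply Corollary \ref{good} and Theorem \ref{twist}.
\end{proof}

Applying $F_{0,p}$ to induced objects gives the following formula.

\begin{cor}
Let $2p\leq n$ and $\cE_1,\dots,\cE_p,\cF_1,\dots,\cF_p\in\cD(A)$. Then
\[\Ext^*_K\Big(\bigotimes_iF_{0,1}\cE_i,\bigotimes_iF_{0,1}\cF_i\Big)\simeq H^*(\bbP^{n-p},\bbC)\otimes\bigoplus_{\tau\in\frS_p}\bigotimes_i\Ext^*_A(\cE_i,\cF_{\tau(i)}).\]
\end{cor}

\section{Comparing the Twists}

In this section $\alpha$ is trivial, as it is for $K_n$. We show that a $\bbP$-twist remembers part of the Hochschild cohomology of its source.

\begin{lem}\label{HH}
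Let $F:\cD(Y)\to\cD(K)$ be a $\bbP^k$-functor with $k\geq1$ and twist $P$. Then $k$ depends only on the conjugacy class of $P$, and
\[\dim\Hom^{i-2k}(P^2,\id)\leq\sum_{j\leq i}\dim HH^j(Y)\qquad\text{for }i<2k.\]
Equality holds if $F=F_{a,b}$ and $k\geq2$.
\end{lem}

\begin{proof}
Suppose that $P\cE\simeq\cE[s]$ with $\cE\neq0$. If $R\cE=0$, then $s=0$. Otherwise $\Hom^*(FR\cE,\cE)$ is non-zero and finite dimensional, and applying $P$ to it gives $s=-2k$. This value occurs on the image of $F$, which proves the first claim.

Put $B^i:=\Hom^i(F,F)=\bigoplus_{l=0}^kHH^{i-2l}(Y)$ and $C:=\cone(f)$, so that there is a triangle $C\to\id\xrightarrow{\iota}P$. Adjunction gives
\[\Hom^j(FR,\id)=B^j,\quad\Hom^j(PFR,\id)=B^{j+2k},\quad\Hom^j(\id,FR)=B^{j-2k}.\]
The first identity shows that $\Hom^j(P,\id)=0$ for $j<0$. The second, with the triangle $PC\to P\to P^2$, then gives for $i<2k$ an exact sequence
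\[B^{i-2}\to B^i\to\Hom^{i-2k}(P^2,\id)\to B^{i-1}\to B^{i+1},\]
whose outer maps are induced by $Pf$. This proves the inequality.

For $F=F_{a,b}$ we have $f=tFR-FRt$. Since $P$ is an equivalence, $Pt=t'P$ for some $t'\in HH^2(K)$, and naturality gives $\iota\circ t=\iota\circ t'$. If $k\geq2$, the third identity shows that $\Hom^2(\id,C)=0$, so $t'=t$. Thus $Pf=tPFR-PFRt$. By naturality, its composition with any map $PFR\to\id[j]$ is zero, so the outer maps vanish.
\end{proof}

\begin{thm}\label{conj}
The twists $P_{a,b}$ with $a\leq b$ and $2(a+b)\leq n$ lie in $\lfloor(\lfloor n/2\rfloor+2)^2/4\rfloor$ distinct conjugacy classes of $\Aut(\cD(K))$, one for each pair. If $a\geq1$, then $P_{a,b}$ is not conjugate to the twist of any $\bbP$-functor whose source has $HH^0=\bbC$ and $\dim HH^1<8$.
\end{thm}

\begin{proof}
By the Hochschild--Kostant--Rosenberg theorem and the symplectic form, $\dim HH^j(A^{[a]}\times A^{[b]})$ is the $j$th Betti number. If $a\geq1$, then $k\geq2$ and the first Betti number is $8$. So the second claim is Lemma \ref{HH} with $i=1$.

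Suppose that $P_{a,b}$ and $P_{a',b'}$ are conjugate, with $a<a'\leq b'$. By Lemma \ref{HH} they have the same $k$, and $k\geq a'+b'\geq2$. Their sources then have the same Betti numbers in degrees below $2k$, and in particular in degree $a+1\leq a'$. By G\"ottsche's formula \cite{Got}, the $j$th Betti number of $A^{[l]}$ is non-decreasing in $l$, constant for $l\geq j$, and strictly smaller for $l=j-1$. So in degree $a+1$ the Betti number of $A^{[a]}\times A^{[b]}$ is strictly smaller than that of $A^{[a']}\times A^{[b']}$. This is a contradiction.
\end{proof}

The second claim covers the twists listed in the introduction. Their sources are a point, the surface $A$, and the quotient by $\frS_l$ of an abelian variety $\{mx+x_1+\dots+x_l=0\}\subset A\times A^l$. In each case $\dim HH^1\leq4$.

\section{Final Remarks}

The bound in Theorem \ref{main} concerns the cotwist $[-2]$. Beyond it, $F_{a,b}$ may still lead to autoequivalences of another kind. For example, on the Kummer surface $F_{0,1}$ is spherical, with a cotwist involving the involution of $A$ \cite{KM1}. The correction term in the proof of Proposition \ref{bad} is a first piece of information about the complement of $\phi_{0,p}$ in general.

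On $K_n$, the functors $F_{0,p}$ have the same value of $k$ and the same source dimension as Krug's Nakajima $\bbP$-functors. We have not decided whether the corresponding twists are conjugate. It would also be interesting to find the relations among the $P_{a,b}$.

\end{document}
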